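\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cred}{\textup C^*_\textup r}
\newcommand*{\nb}{\nobreakdash}
\newcommand*{\Her}{\mathcal H}
\newcommand*{\Hils}{\mathfrak H}
\newcommand*{\B}{\mathcal B}
\newcommand*{\Rep}{\mathcal R}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\braket}[2]{\langle#1{\mid}#2\rangle}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
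\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Aperiodicity and detection of ideals]%
{Aperiodicity, topological freeness and detection of ideals:
  a direct proof for Fell bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fell bundle; Hilbert bimodule; aperiodic; topologically
  free; purely outer; Connes spectrum; numerical range}
\subjclass[2020]{Primary 46L55; Secondary 46L40}

\begin{document}

\begin{abstract}
  Kwa\'sniewski and Meyer proved that aperiodicity and topological
  freeness agree for a Fell bundle whose unit fibre has a separable
  or Type~I essential ideal.  Over~\(\Z\) and over cyclic groups of
  square-free order, they identified both with detection of ideals
  and with several further conditions.  We give a short,
  self-contained proof of this theorem in its full generality.  We
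  work with the Fell bundle itself and use neither Morita
  globalisations, nor the spectral theory of automorphisms, nor
  injective envelopes.  The difficult implications all follow from
  one operator inequality, which comes from the convexity of the
  numerical range.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The question how far an action must be from an inner one in order to
control the ideals of its crossed product was studied in depth by
Olesen and Pedersen \cite{OP2,OP3}, Kishimoto \cite{Ki-outer,Ki-free}
and Rieffel~\cite{Rieffel}.  For an action of~\(\Z\) on a separable
\(\Cst\)\nb-algebra, they found that conditions on hereditary
subalgebras, on irreducible representations, on the bidual and on the
Connes spectrum all give the same answer.

Kwa\'sniewski and Meyer~\cite{KM} extended this to Fell bundles.  Let
\(\B=(B_g)_{g\in G}\) be such a bundle over a discrete group, and
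suppose that some essential ideal of \(A\defeq B_e\) is separable or
of Type~I.  Then aperiodicity, topological freeness and pointwise
pure universal weak outerness of~\(\B\) are equivalent
\cite[Theorems 8.1 and~9.8]{KM}.  For \(G=\Z\), and for \(G=\Z/m\)
with square-free~\(m\), their main theorem \cite[Theorem~9.12]{KM}
lists ten equivalent conditions, among them that~\(A\) detects ideals
in~\(\Cst(\B)\).  Under further assumptions, pointwise pure outerness
is an eleventh.

The proof in~\cite{KM} has two layers.  The first replaces~\(\B\) by
an action by automorphisms, using Takai duality, and develops Morita
coverings to carry the conditions back and forth.  The second is the
classical theory, notably \cite[Theorems 6.6 and~10.4]{OP3} and
\cite[Theorem~2.1]{Ki-free}, which involves the Arveson and Borchers
spectra and derivations.  Parts of the theorem have since received
other proofs.  That topological freeness implies aperiodicity is
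shown in~\cite{KM-AEP} by excising pure states.  For actions of the
cyclic groups above, Geffen and Ursu \cite[Corollary~8.6]{GU} and
Kennedy, Kroell and Sehnem \cite[Corollary~10.8]{KKS} characterise
detection of ideals without separability, building on Hamana's
injective envelopes~\cite{Hamana}.  This is transferred to Fell
bundles in \cite[Theorem~3.7]{KM-irr}, once more by Morita
globalisation.

Here we prove the whole theorem without either layer and without
injective envelopes (Theorems \ref{the:bimodule}, \ref{the:general}
and~\ref{the:main}).  The argument runs as follows.  Suppose that
Kishimoto's condition fails for some \(x\in B_g\) on a hereditary
subalgebra~\(D\).  Then every irreducible representation of~\(A\) that
does not vanish on~\(D\) extends, on the same Hilbert space, to the
section algebra~\(C\) over the subgroup generated by~\(g\).  There the
numerical range of~\(x\), compressed to~\(D\), avoids a fixed disc
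around~\(0\).  Being convex, it lies in a half-plane
(Proposition~\ref{pro:half-plane}).  The dual action rotates this
half-plane, and so it moves some ideal of~\(C\) to an orthogonal one
(Proposition~\ref{pro:wandering}).  A few lines of algebra turn this
into an ideal of~\(\Cst(\B)\) that is not detected by~\(A\)
(Lemma~\ref{lem:index}).  The half-plane also keeps the
\(\Cst\)\nb-convex combinations of~\(x\) away from~\(0\), and a
smallest element in their weak closure makes~\(B_g\) partly
universally weakly inner (Proposition~\ref{pro:weakly-inner}).
Separability enters only once, in Proposition~\ref{pro:dense}.  So we
also recover the non-separable equivalence in~\cite{KM-irr}.  We do
not treat the residual conditions or the pure infiniteness criteria
of~\cite{KM}.

Our contribution is the proof, not the statements, and several of its
ideas are borrowed.  Above all, the use of pure states and numerical
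ranges goes back to Kishimoto's treatment of automorphisms
\cite[Lemma~1.1]{Ki-outer}; see also~\cite{OP3}.
Section~\ref{sec:Kishimoto} adapts known arguments: the first part of
Lemma~\ref{lem:compression} replaces the excision argument
of~\cite{KM-AEP}, Proposition~\ref{pro:supports} follows
\cite[Lemma~3.2]{RS} and \cite[Corollary~4.4]{KS}, and the
construction of a pure state from nested hereditary subalgebras is
classical, compare \cite{Ki-outer,OP3,KM-AEP}.
Lemma~\ref{lem:index} does for ideals what the proof of
\cite[Theorem~4.6]{OP2} does for unitaries.  Reading off innerness
from a crossed product has precedents in \cite{Rieffel} and
\cite[Appendix]{Ki-R}.  Our fixed point argument is in the spirit of
the proofs of the derivation theorem in \cite{Sakai,JR}, with
\(\Cst\)\nb-convex sets (see~\cite{Magajna}) in place of convex ones.

The article is arranged as follows.  Section~\ref{sec:preliminaries}
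contains the definitions and lists the standard facts that we use.
Section~\ref{sec:Kishimoto} draws the consequences of Kishimoto's
condition, and Section~\ref{sec:numerical} studies its failure.
Section~\ref{sec:bimodules} compares the non-triviality conditions
for a single Hilbert bimodule.  The theorems about Fell bundles are
deduced in Section~\ref{sec:main}.

\section{Fell bundles, Hilbert bimodules and non-triviality conditions}
\label{sec:preliminaries}

Ideals are closed and two-sided, and a product of subspaces means the
closed linear span of products.  Throughout,
\(\B=(B_g)_{g\in G}\) is a Fell bundle over a discrete group,
\(A\defeq B_e\neq0\) and \(B\defeq\Cred(\B)\); see~\cite{Exel} for the
facts in this paragraph.  There is a faithful conditional expectation
\(E\colon B\to A\) that kills~\(B_g\) for \(g\neq e\).  For a
subgroup~\(H\), the fibres over~\(H\) span a copy of \(\Cred(\B|_H)\)
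in~\(B\).  If~\(G\) is Abelian, then \(B=\Cst(\B)\) carries the dual
action~\(\beta\) of~\(\widehat G\), and
\[
  B_g=\{b\in B\mid \beta_\chi(b)=\chi(g)b \text{ for all }\chi\},
  \qquad
  E(b)=\int_{\widehat G}\beta_\chi(b)\,\mathrm d\chi.
\]
So a non-zero \(\beta\)\nb-invariant ideal has non-zero intersection
with~\(A\).

Each fibre is a Hilbert \(A\)\nb-bimodule.  Conversely, a Hilbert
\(A\)\nb-bimodule~\(X\) is the fibre at~\(1\) of a Fell bundle
over~\(\Z\) whose section algebra \(A\rtimes_X\Z\) is universal for
representations of \((A,X)\), see~\cite{AEE}.  Thus we may always
assume \(X=B_g\subseteq B\).  If~\(\pi\) is an irreducible
representation of~\(A\), then the representation on
\(X\otimes_A\Hils_\pi\) is zero or irreducible.  This defines the
partial homeomorphism~\(\widehat X\) of the spectrum~\(\widehat A\).

We identify the bidual of a subspace of~\(B\) with its weak closure
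in~\(B^{**}\), and we extend representations normally to biduals.
Write~\(\Her(A)\) for the collection of hereditary subalgebras
\(D\neq0\) of~\(A\), and~\(p_D\) for the unit of
\(D^{**}=p_DA^{**}p_D\).  For \(b\in A^+\) with \(\norm b=1\), let
\(D_b\in\Her(A)\) be generated by \((b-\frac12)_+\).
Then~\(p_{D_b}\) is the spectral projection of~\(b\) for
\((\frac12,1]\).  Hence
\begin{equation}
  \label{eq:Db}
  \norm{aba}\ge\tfrac12
  \qquad\text{for all positive } a\in D_b^{**}\text{ with }\norm a=1.
\end{equation}
A minimal projection \(p\in A^{**}\) satisfies
\(pA^{**}p=\mathbb Cp\).  Therefore,
\begin{equation}
  \label{eq:corner}
  (pxp)^*(pxp)=(pxp)(pxp)^*=\norm{pxp}^2\,p
  \qquad\text{for all } x\in X.
\end{equation}

\begin{definition}[\cite{KM}]
  For \(x\in X\) and \(D\in\Her(A)\), put
  \[
    \kappa(x,D)\defeq\inf{}\{\norm{axa}\mid a\in D^+,\ \norm a=1\}.
  \]
  \emph{Kishimoto's condition} for~\(X\) says that~\(\kappa\) vanishes
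  identically.  The bimodule~\(X\) is \emph{topologically
    non-trivial} if~\(\widehat X\) fixes no non-empty open set
  pointwise.  It is \emph{partly inner} if \(XI\cong I\) as Hilbert
  bimodules for some ideal \(I\neq0\) in~\(A\), and \emph{purely
    outer} otherwise.  With \(X^{**}I^{**}\cong I^{**}\) instead, we
  get the notions \emph{partly universally weakly inner} and
  \emph{purely universally weakly outer}.  It is \emph{outer} if
  \(X\not\cong A\).

  The bundle~\(\B\) has one of these properties \emph{pointwise} if
  all~\(B_g\) with \(g\neq e\) have it.  \emph{Aperiodicity} is the
  pointwise form of Kishimoto's condition.  Let
  \(F_g\subseteq\widehat A\) be the fixed point set
  of~\(\widehat{B_g}\).  Then~\(\B\) is \emph{topologically free} if
  all finite unions of sets~\(F_g\) with \(g\neq e\) have empty
  interior, and the dual partial action~\(\widehat\B\) is \emph{free
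    on a dense subset} if \(\bigcup_{g\neq e}F_g\) has empty interior.
\end{definition}

\begin{definition}[\cite{KM}]
  The subalgebra~\(A\) \emph{detects ideals} in~\(B\) if
  \(J\cap A\neq0\) for all ideals \(J\neq0\) in~\(B\).  It
  \emph{supports}~\(B\) if every non-zero \(b\in B^+\) admits a
  non-zero \(a\in A^+\) with \(a\precsim b\), that is,
  \(a=\lim y_k^*by_k\) for some \(y_k\in B\).  For Abelian~\(G\), the
  \emph{Connes spectrum}~\(\Gamma(\B)\) consists of those
  \(\chi\in\widehat G\) with \(J\cap\beta_\chi(J)\neq0\) for all ideals
  \(J\neq0\) in~\(B\).  For \(B=A\rtimes_X\Z\), it is denoted by
  \(\Gamma(X)\subseteq\T\).
\end{definition}

Besides the basic theory of biduals and primitive ideals and
Kaplansky's Density Theorem (see~\cite{Pedersen}), we use the
following standard results.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \label{F:extend}%
  An irreducible representation of a \(\Cst\)\nb-subalgebra of~\(C\)
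  is contained in the restriction of an irreducible representation
  of~\(C\).
\item \label{F:TH}%
  The numerical range \(\{\braket{\eta}{T\eta}\mid\norm\eta=1\}\) of a
  Hilbert space operator~\(T\) is convex (Toeplitz--Hausdorff).
\item \label{F:DH}%
  For a \(\Cst\)\nb-algebra~\(L\) and a continuous function
  \(f\colon\Prim L\to\T\), there is a central unitary
  multiplier~\(u\) with \(ub-f(P)b\in P\) for all \(b\in L\) and
  \(P\in\Prim L\) (Dauns--Hofmann).
\item \label{F:support}%
  The central support of a projection~\(q\) in a von Neumann algebra
  has the form \(\sum v_i^*v_i\) for partial isometries~\(v_i\) with
  \(v_iv_i^*\le q\).
\item \label{F:typeI}%
  A non-zero \(\Cst\)\nb-subalgebra of a Type~I algebra has a non-zero
  commutative hereditary subalgebra \cite[Sections 6.1--6.2]{Pedersen}.
\item \label{F:Cuntz}%
  If \(a,b\ge0\) and \(\norm{a-b}<\varepsilon\), then
  \((a-\varepsilon)_+\precsim b\) \cite[Proposition~2.2]{Rordam}.
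\end{enumerate}

We now express fixed points and innerness in terms of the bidual.

\begin{lemma}
  \label{lem:dictionary}
  Let~\(X\) be a Hilbert \(A\)\nb-bimodule.
  \begin{enumerate}
  \item \label{en:fixed}%
    Let \([\pi]\in\widehat A\) and let \(p\in A^{**}\) be a minimal
    projection with \(\pi(p)\neq0\).  Then~\(\widehat X\)
    fixes~\([\pi]\) if and only if \(pXp\neq0\).
  \item \label{en:implement}%
    For an ideal~\(I\) in~\(A\), we have \(X^{**}I^{**}\cong I^{**}\)
    if and only if some \(u\in X^{**}\) commutes with~\(A\) and
    satisfies \(u^*u=uu^*=p_I\).  We have \(XI\cong I\) if and only if
    there is such a~\(u\) with \(uI\subseteq X\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The formula \(\braket{\xi}{\eta}p=\xi^*\eta\) makes \(Ap\)
  and~\(Xp\) Hilbert spaces.  Left multiplication on~\(Ap\) is the GNS
  representation of the pure state with support~\(p\), so it is
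  equivalent to~\(\pi\).  Hence \(X\otimes_A\Hils_\pi\cong Xp\).  This
  representation is zero or irreducible.  So it is equivalent
  to~\(\pi\) exactly when it does not kill~\(p\).  This
  proves~\ref{en:fixed}.

  An isomorphism \(I\to XI\) extends to the biduals, and an
  isomorphism \(I^{**}\to X^{**}I^{**}\) sends~\(p_I\) to an
  element~\(u\) as in~\ref{en:implement}.  Conversely, given~\(u\), the
  map \(a\mapsto ua\) on~\(I^{**}\) preserves the Hilbert bimodule
  structure.  We have \(yab=u\cdot y(ua^*)^*\cdot b\) for
  \(y\in X^{**}\) and \(a,b\in I^{**}\).  So the range is
  \(X^{**}I^{**}\), and \(uI=XI\) if \(uI\subseteq X\).
\end{proof}

\section{Consequences of Kishimoto's condition}
\label{sec:Kishimoto}

\begin{lemma}
  \label{lem:compression}
  Let \(x\in X\) and \(D\in\Her(A)\).
  \begin{enumerate}
  \item \label{en:lower}%
    \(\kappa(x,D)\le\norm{pxp}\) for each non-zero projection
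    \(p\in D^{**}\).
  \item \label{en:shrink}%
    If \(\kappa(x,D)=0\) and \(\varepsilon>0\), then there are
    \(D'\in\Her(D)\) and \(c\in D\) with \(p_{D'}\le c\le p_D\) and
    \(\norm{p_{D'}xp_{D'}}<\varepsilon\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(t>r>\norm{pxp}\) and let~\(\omega\) be a normal state with
  \(\omega(p)=1\).  By Kaplansky's Theorem, \(p\) is a strong limit of
  positive contractions \(b\in D\).  So we may choose~\(b\) such that
  \[
    h\defeq t^2(1-b)^2+(bxb)^*(bxb)\in t^2\cdot1+D
  \]
  satisfies \(\omega(h)<r^2\).  Thus the spectrum of~\(h\) contains
  some \(\lambda<r^2\).  Let \(f\colon[0,\infty)\to[0,1]\) be
  continuous with \(f(\lambda)=1\) and \(f=0\) on \([r^2,\infty)\).
  Then \(a\defeq f(h)\) lies in~\(D^+\), has norm~\(1\), and
  \(aha\le r^2\).  Hence \(\norm{a-ba}\le r/t\) and
  \(\norm{bxba}\le r\).  So \(\norm{axa}\le r+2\norm x r/t\).  Letting
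  \(t\to\infty\) and \(r\to\norm{pxp}\) gives~\ref{en:lower}.

  For~\ref{en:shrink}, pick \(a\in D^+\) with \(\norm a=1\) and
  \(\norm{axa}<\varepsilon/4\).  Take \(D'\defeq D_a\) and
  \(c\defeq\min(2a,1)\).  The estimate holds because \(p_{D'}=ak=ka\)
  for a Borel function~\(k\) of~\(a\) with \(\norm k\le2\).
\end{proof}

\begin{proposition}
  \label{pro:supports}
  Let~\(\B\) be aperiodic and let \(A\subseteq C\subseteq B\) be an
  intermediate \(\Cst\)\nb-algebra.  Then~\(A\) supports~\(C\), and
  hence it detects ideals in~\(C\).
\end{proposition}

\begin{proof}
  Let \(0\neq b\in C^+\), scaled so that \(\norm{E(b)}=1\).
  Approximate \(b-E(b)\) by a finite sum of elements of fibres~\(B_g\)
  with \(g\neq e\).  Apply Lemma~\ref{lem:compression}.\ref{en:shrink}
  to the summands one after another, starting from~\(D_{E(b)}\).  This
  gives \(a\in D_{E(b)}^+\) with \(\norm a=1\) and
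  \(\norm{aba-aE(b)a}<\frac14\).  By \eqref{eq:Db} and~\ref{F:Cuntz},
  \(0\neq(aE(b)a-\frac14)_+\precsim aba\precsim b\) in~\(C\).  This
  element of~\(A\) lies in every ideal of~\(C\) that contains~\(b\).
\end{proof}

\begin{proposition}
  \label{pro:dense}
  Assume that~\(A\) has a separable or Type~I essential ideal.  Let
  \(S\subseteq G\) be a countable set such that~\(B_g\) satisfies
  Kishimoto's condition for each \(g\in S\).  Then
  \(\bigcup_{g\in S}F_g\) has empty interior.
\end{proposition}

\begin{proof}
  Let \(I\neq0\) be an ideal in~\(A\).  By
  Lemma~\ref{lem:dictionary}.\ref{en:fixed}, we must find a minimal
  projection \(p\in I^{**}\) with \(pB_gp=0\) for all \(g\in S\).
  Since~\(I\) meets the essential ideal, some \(D_0\in\Her(I)\) is
  separable or, by~\ref{F:typeI}, commutative.

  Below we apply Lemma~\ref{lem:compression}.\ref{en:shrink}
  repeatedly.  This yields \(D_n\in\Her(D_{n-1})\) and \(c_n\in A\)
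  with \(p_n\le c_n\le p_{n-1}\), where \(p_n\defeq p_{D_n}\).  For any
  such sequence, the sets \(\{\psi\mid\psi(c_n)=1\}\) are decreasing,
  non-empty, compact faces of the quasi-state space of~\(A\).  An
  extreme point of their intersection is a pure state.  Its support
  is a minimal projection~\(p\) with \(p\le p_n\) for all~\(n\).  It
  remains to choose the~\(D_n\) so that \(pB_gp=0\) for \(g\in S\).

  Let~\(D_0\) be separable.  Then \(Y\defeq D_0B_gD_0\) is separable:
  since \(YY^*\subseteq D_0\), there is a separable subspace
  \(Y_0\subseteq Y\) with \(YY^*=Y_0Y_0^*\), and then
  \(Y=YY^*Y\subseteq Y_0D_0\).  Let~\((x_n)\) run through a countable
  dense subset of \(\bigcup_{g\in S}D_0B_gD_0\), taking each value
  infinitely often.  Choose~\(D_n\) with \(\norm{p_nx_np_n}<1/n\).
  Then \(pD_0B_gD_0p=0\) and hence \(pB_gp=0\) for all \(g\in S\).

  Let~\(D_0\) be commutative, and let~\((g_n)\) run through~\(S\).  If
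  \(D_{n-1}B_{g_n}D_{n-1}=0\), then \(pB_{g_n}p=0\) for any choice
  of~\(D_n\).  Otherwise, pick~\(x\) of norm~\(1\) in this space and
  choose \(D_n\subseteq D_{x^*x}\) with \(\norm{p_nxp_n}<\frac12\).
  Then \(\norm{pxp}<\frac12<\norm{xp}\) by~\eqref{eq:Db}.  Suppose
  \(pB_{g_n}p\neq0\).  By~\eqref{eq:corner}, this space contains~\(v\)
  with \(v^*v=vv^*=p\).  Both \(xv^*\) and~\(p\) lie in the commutative
  algebra~\(D_0^{**}\).  So \(xp=(xv^*)pv=p(xv^*)v=pxp\), a
  contradiction.
\end{proof}

\section{The numerical range and ideals in section algebras}
\label{sec:numerical}

In this section, \(\B\) is a Fell bundle over a finite or infinite
cyclic group~\(H\) with generator~\(g\), and \(C\defeq\Cst(\B)\).  We
assume that Kishimoto's condition fails for \(X\defeq B_g\).  So we
may fix
\begin{equation}
  \label{eq:setup}
  x\in X,\quad D\in\Her(A)\qquad\text{with}\qquad
  \norm x\le1,\quad \delta\defeq\kappa(x,D)>0.
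\end{equation}
Put \(d\defeq p_D\).  Let~\(\Rep\) be the class of
representations~\(\tau\) of~\(C\) for which~\(\tau|_A\) is irreducible
and \(\tau(D)\neq0\).  The next proposition is the heart of the proof.

\begin{proposition}
  \label{pro:half-plane}
  In the situation of~\eqref{eq:setup}, the following hold.
  \begin{enumerate}
  \item \label{en:extension}%
    Each irreducible representation~\(\pi\) of~\(A\) with
    \(\pi(D)\neq0\) is the restriction of some \(\tau\in\Rep\).
  \item \label{en:faithful}%
    The representations in~\(\Rep\) are jointly faithful on the
    ideal~\(CDC\).
  \item \label{en:half-plane}%
    For each \(\tau\in\Rep\), there is \(z\in\T\) with
    \begin{equation}
      \label{eq:half-plane}
      \Real\bigl(z\tau(dxd)\bigr)\ge\delta\,\tau(d).
    \end{equation}
  \end{enumerate}
\end{proposition}

\begin{proof}
  We prove~\ref{en:extension}.  By~\ref{F:extend}, \(\pi\) is contained
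  in~\(\tau|_A\) for an irreducible representation~\(\tau\) of~\(C\).
  Let \(p\in D^{**}\) be a minimal projection with \(\pi(p)\neq0\), and
  let \(\xi\in\Hils_\pi\) span the range of~\(\pi(p)\).
  Lemma~\ref{lem:compression}.\ref{en:lower} gives \(pxp\neq0\).  So
  \(v\defeq pxp/\norm{pxp}\in X^{**}\) is a unitary in \(pC^{**}p\)
  by~\eqref{eq:corner}; we form its powers in this corner.  If
  \(k\in\Z\) and \(y\in B_{g^k}\), then
  \begin{equation}
    \label{eq:powers}
    yp=(yv^{-k})v^k\in A^{**}v^k.
  \end{equation}
  Hence \(pyp\in\mathbb Cv^k\), so that \(pC^{**}p\) is commutative.
  As~\(\tau\) is irreducible, \(\tau(p)\) has rank one.  Thus~\(\xi\) is
  an eigenvector of each~\(\tau(v^k)\), and~\eqref{eq:powers} gives
  \(\tau(y)\xi\in\Hils_\pi\).  Since~\(\xi\) is cyclic for~\(\tau\), we
  get \(\Hils_\tau=\Hils_\pi\).

  We prove~\ref{en:faithful}.  The common kernel~\(N\) of~\(\Rep\)
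  in~\(CDC\) is \(\beta\)\nb-invariant because~\(\Rep\) is.  And
  \(N\cap D=0\) by~\ref{en:extension}.  If \(b\in N^+\) and
  \(a\in D^+\), then \(E(aba)\in N\cap D\), so \(aba=0\).  Hence
  \(N=N\cdot CDC=0\).

  We prove~\ref{en:half-plane}.  Let~\(\eta\) be a unit vector in the
  range of~\(\tau(d)\).  Since~\(\tau|_A\) is irreducible, the
  projection onto~\(\mathbb C\eta\) is~\(\tau(q)\) for a minimal
  projection \(q\in D^{**}\).  By \eqref{eq:corner} and
  Lemma~\ref{lem:compression}.\ref{en:lower},
  \[
    \abs{\braket{\eta}{\tau(x)\eta}}=\norm{\tau(qxq)}=\norm{qxq}\ge\delta.
  \]
  So the numerical range of \(\tau(dxd)\) on \(\tau(d)\Hils_\tau\) has
  distance at least~\(\delta\) from~\(0\).  It is convex by~\ref{F:TH}.
  Choose \(z\in\T\) that rotates the point of its closure nearest
  to~\(0\) onto the positive real axis.
\end{proof}

\begin{lemma}
  \label{lem:last}
  Let~\(\theta\) be an order-preserving map on the set of ideals of a
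  \(\Cst\)\nb-algebra.  If \(J\neq0\) and
  \(J\cap\theta(J)\cap\dotsb\cap\theta^n(J)=0\), then~\(J\) contains an
  ideal \(J'\neq0\) with \(J'\cap\theta(J')=0\).
\end{lemma}

\begin{proof}
  Put \(J_0\defeq J\) and \(J_{i+1}\defeq J_i\cap\theta(J_i)\).  By
  induction, \(J_i\subseteq\theta^k(J)\) for \(k\le i\).  So \(J_n=0\).
  Let~\(J'\) be the last non-zero~\(J_i\).
\end{proof}

\begin{proposition}
  \label{pro:wandering}
  Assume~\eqref{eq:setup} and let \(\chi\in\widehat H\setminus\{1\}\).
  Each non-zero ideal in~\(CDC\) contains an ideal \(J\neq0\) with
  \(J\cap\beta_\chi(J)=0\).  In particular, \(\Gamma(\B)=\{1\}\).
\end{proposition}

\begin{proof}
  For \(z\in\T\), let \(N_z\subseteq CDC\) be the ideal generated by the
  negative parts of the elements \(a(\Real(zx)-\delta/2)a\) with
  \(a\in D^+\).  A representation~\(\tau\) of~\(C\) kills~\(N_z\) if and
  only if
  \begin{equation}
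    \label{eq:Nz}
    \Real\bigl(z\tau(dxd)\bigr)\ge\tfrac\delta2\,\tau(d).
  \end{equation}
  Let \(Z\subseteq\T\) be finite and \(\delta/2\)\nb-dense.  By
  Proposition~\ref{pro:half-plane}, each \(\tau\in\Rep\) kills~\(N_z\)
  for some \(z\in Z\), and therefore \(\bigcap_{z\in Z}N_z=0\).
  Intersect the given ideal with these~\(N_z\) one at a time, and stop
  just before reaching~\(0\).  This gives a non-zero subideal~\(J\) and
  \(z\in Z\) with \(J\cap N_z=0\).

  Since \(\chi(g)\neq1\), there is \(n\ge1\) with
  \(\bigl|\sum_{k=0}^{n-1}\chi(g)^k\bigr|<n\delta/2\).  Suppose that an
  irreducible representation~\(\tau\) of~\(C\) does not kill
  \(\bigcap_{k=0}^{n-1}\beta_\chi^k(J)\).  Then \(\tau(d)\neq0\).  For
  \(0\le k<n\), the irreducible representation \(\tau\circ\beta_\chi^k\)
  does not kill~\(J\), so it kills~\(N_z\).  Adding the resulting
  inequalities~\eqref{eq:Nz} gives
  \[
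    \Real\Bigl(z\sum_{k=0}^{n-1}\chi(g)^k\,\tau(dxd)\Bigr)
    \ge\frac{n\delta}2\,\tau(d),
  \]
  contrary to the choice of~\(n\).  So
  \(\bigcap_{k=0}^{n-1}\beta_\chi^k(J)=0\).  Now apply
  Lemma~\ref{lem:last}.
\end{proof}

\section{Application of the numerical range to Hilbert bimodules}
\label{sec:bimodules}

We now show that a failure of Kishimoto's condition forces innerness,
first in the bidual and then, under extra assumptions, on an ideal
of~\(A\) itself.

\begin{proposition}
  \label{pro:weakly-inner}
  In the situation of~\eqref{eq:setup}, \(X\) is partly universally
  weakly inner.
\end{proposition}

\begin{proof}
  Let \(M\defeq D^{**}\).  Let \(\Omega\subseteq dX^{**}d\) be the weak
  closure of the convex set of finite sums \(\sum a_i^*xa_i\) with
  \(a_i\in M\) and \(\sum a_i^*a_i=d\).  It is weakly compact, and by
  convexity it is also the strong closure of that set.  If
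  \(y\in\Omega\) and~\((a_i)\) is any family in~\(M\) with
  \(\sum a_i^*a_i=d\), then
  \begin{equation}
    \label{eq:Schwarz}
    y'\defeq\sum a_i^*ya_i\in\Omega
    \qquad\text{and}\qquad
    y'^*y'\le\sum a_i^*y^*ya_i.
  \end{equation}
  The first claim is clear for finite families.  For an infinite
  family, complete each finite subfamily by the element
  \((d-\sum a_i^*a_i)^{1/2}\), which tends strongly to~\(0\).  The
  second claim is the Schwarz inequality.

  First we bound the elements of~\(\Omega\) from below.  For
  \(a_1,\dotsc,a_n\in D\), put \(y\defeq\sum a_i^*xa_i\) and
  \(s\defeq\sum a_i^*a_i\).  If \(\tau\) and~\(z\) are as
  in~\eqref{eq:half-plane}, then \(\Real(z\tau(y))\ge\delta\tau(s)\), so
  \[
    0\le\tau\bigl((zy-\delta d)^*(zy-\delta d)\bigr)
    \le\tau(y^*y-2\delta^2s+\delta^2d).
  \]
  Since \(y^*y-2\delta^2s\in D\) and~\(\Rep\) is jointly faithful
  on~\(D\), we get \(y^*y\ge\delta^2(2s-d)\).  By Kaplansky's Theorem,
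  this remains true for \(a_1,\dotsc,a_n\in M\).  If \(s=d\), it says
  that \(\norm{y\xi}\ge\delta\norm{d\xi}\) for all vectors~\(\xi\), which
  survives strong limits.  The same reasoning applies to~\(x^*\),
  with~\(\bar z\) in place of~\(z\).  Thus
  \begin{equation}
    \label{eq:invertible}
    y^*y\ge\delta^2d\quad\text{and}\quad yy^*\ge\delta^2d
    \qquad\text{for all }y\in\Omega.
  \end{equation}

  Next we find an element of~\(\Omega\) that commutes with~\(M\).  For
  \(c\ge0\) in the centre of~\(M\), the set
  \(\Omega_c\defeq\{y\in\Omega\mid y^*y\le c\}\) is convex and weakly
  compact, and \(\Omega_d=\Omega\).  By compactness and Zorn's Lemma,
  there is a minimal~\(c\) with \(\Omega_c\neq\emptyset\).  We claim
  that \(y^*y=c\) for all \(y\in\Omega_c\).  Otherwise,
  \(q(c-y^*y)q\ge\varepsilon q\) for some \(\varepsilon>0\) and some
  projection \(0\neq q\in M\).  Write its central support as
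  \(r=\sum v_i^*v_i\) as in~\ref{F:support}.  Apply~\eqref{eq:Schwarz}
  to the family consisting of the~\(v_i\) and \(d-r\).  This gives
  \(y'\in\Omega\) with \(y'^*y'\le c-\varepsilon r\), contradicting
  minimality.  So the claim holds, and for \(y_1,y_2\in\Omega_c\) we get
  \[
    \abs{y_1-y_2}^2
    =2\abs{y_1}^2+2\abs{y_2}^2-4\bigl|\tfrac12(y_1+y_2)\bigr|^2=0.
  \]
  Hence \(\Omega_c=\{y\}\).  Conjugation by unitaries of~\(M\)
  preserves~\(\Omega_c\), so~\(y\) commutes with~\(M\).
  By~\eqref{eq:invertible}, \(u_0\defeq yc^{-1/2}\in dX^{**}d\)
  satisfies \(u_0^*u_0=u_0u_0^*=d\).

  Finally, let \(I\defeq ADA\).  The central support of~\(d\)
  in~\(A^{**}\) is~\(p_I\).  Write \(p_I=\sum w_i^*w_i\) with
  \(w_iw_i^*\le d\) and put \(u\defeq\sum w_i^*u_0w_i\in X^{**}\).  For
  \(a\in A^{**}\), the elements \(w_iaw_j^*\in M\) commute with~\(u_0\).
  Hence
  \[
    ua=\sum_{i,j}w_i^*u_0(w_iaw_j^*)w_j
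    =\sum_{i,j}w_i^*(w_iaw_j^*)u_0w_j=au,
  \]
  and in the same way \(u^*u=uu^*=p_I\).  Now use
  Lemma~\ref{lem:dictionary}.\ref{en:implement}.
\end{proof}

To get innerness without passing to the bidual, we use eigenfunctions
of the dual action on the primitive ideal space.  The following two
lemmas are of a well-known kind; we include their proofs.

\begin{lemma}
  \label{lem:eigenfunction}
  Let~\(G\) be Abelian, \(g\in G\), and let \(L\neq0\) be a
  \(\beta\)\nb-invariant ideal in~\(\Cst(\B)\).  Let
  \(f\colon\Prim L\to\T\) be continuous with
  \(f(\beta_\chi(P))=\overline{\chi(g)}f(P)\) for all \(\chi\)
  and~\(P\).  Then \(B_gI\cong I\) for the non-zero ideal
  \(I\defeq L\cap A\).
\end{lemma}

\begin{proof}
  The central multiplier~\(u\) of~\(L\) given by~\ref{F:DH} satisfies
  \(\beta_\chi(u)=\chi(g)u\).  So \(uI\subseteq B_g\), and
  Lemma~\ref{lem:dictionary}.\ref{en:implement} applies to~\(up_I\).
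\end{proof}

\begin{lemma}
  \label{lem:orbit}
  Let~\(\beta\) be a continuous action of a compact group~\(T\) on a
  \(\Cst\)\nb-algebra~\(L\) without non-trivial invariant ideals, and
  let \(P\in\Prim L\).  The stabiliser of~\(P\) is closed, and the map
  \(T\to\Prim L\), \(\chi\mapsto\beta_\chi(P)\), is closed and
  surjective.  So a function on \(\Prim L\) is continuous if its
  pull-back to~\(T\) is.
\end{lemma}

\begin{proof}
  Let \(F\subseteq T\) be closed and let \(Q\in\Prim L\) contain
  \(\bigcap_{\chi\in F}\beta_\chi(P)\).  We claim that
  \(\beta_\chi(P)\subseteq Q\) for some \(\chi\in F\).  Otherwise, for
  each \(\chi\in F\) there is \(b\in\beta_\chi(P)^+\) with
  \(\norm{b+Q}=2\).  Then \((b-1)_+\) is not in~\(Q\), but it is in
  \(\beta_\omega(P)\) for all~\(\omega\) near~\(\chi\).  By compactness,
  we get finitely many ideals not contained in~\(Q\) whose
  intersection is contained in~\(Q\).  This is impossible as~\(Q\) is
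  prime.

  The set \(\{\chi\mid\beta_\chi(P)\subseteq P\}\) is a closed
  subsemigroup of a compact group, hence a subgroup.  So it is the
  stabiliser of~\(P\), and there are no strict inclusions within the
  orbit of~\(P\).  The intersection of any orbit in \(\Prim L\)
  is~\(0\).  Hence the claim for \(F=T\), used twice, gives
  \(\beta_\chi(P)\subseteq Q\subseteq\beta_\omega(P)\) for any
  \(Q\in\Prim L\) and suitable \(\chi,\omega\).  Thus
  \(Q=\beta_\chi(P)\).  The claim now says that the image of each
  closed set~\(F\) is closed.
\end{proof}

\begin{proposition}
  \label{pro:inner}
  In the situation of~\eqref{eq:setup}, assume that~\(H\) is finite or
  that~\(A\) has an essential ideal~\(K\) that is simple or of Type~I.
  Then~\(X\) is partly inner.
\end{proposition}

\begin{proof}
  In each case, we find \(L\) and~\(f\) as in
  Lemma~\ref{lem:eigenfunction}.

  Let~\(H\) be finite.  Applying Proposition~\ref{pro:wandering} once
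  for each \(\chi\neq1\), we get an ideal \(J\neq0\) whose
  translates~\(\beta_\chi(J)\) are pairwise orthogonal.  Let~\(L\) be
  their sum, and let~\(f\) be \(\overline{\chi(g)}\) on
  \(\Prim\beta_\chi(J)\).

  In the other two cases, we may assume \(D\subseteq K\) because
  \(D\cap K\neq0\) and shrinking~\(D\) does not decrease
  \(\kappa(x,D)\).

  Let~\(K\) be simple and \(L\defeq CDC\).  A non-zero invariant ideal
  in~\(L\) meets~\(A\), so it contains~\(K\) and equals~\(L\).  By
  Lemma~\ref{lem:orbit}, \(\Prim L\) is the orbit of one point~\(P\).
  Since~\(\widehat H\) is Abelian, the stabiliser of~\(P\) fixes all
  primitive ideals and hence all ideals of~\(L\).  So it is trivial by
  Proposition~\ref{pro:wandering}.  Thus
  \(f(\beta_\chi(P))\defeq\overline{\chi(g)}\) is well defined, and it is
  continuous by Lemma~\ref{lem:orbit}.

  Let~\(K\) be of Type~I.  By~\ref{F:typeI}, we may take~\(D\)
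  commutative.  Then~\(\tau(d)\) has rank one for all \(\tau\in\Rep\).
  So~\(DCD\) is commutative by
  Proposition~\ref{pro:half-plane}.\ref{en:faithful}.  Pick
  \(0\neq y\in DXD\) and view it as a continuous function on
  \(\Prim(DCD)\cong\Prim(CDC)\).  The open set where it does not vanish
  is \(\Prim L\) for an invariant ideal~\(L\).  Take
  \(f\defeq y/\abs y\).
\end{proof}

The following theorem contains \cite[Theorem~8.1]{KM}.  For
automorphisms of simple \(\Cst\)\nb-algebras, its last assertion is
due to Olesen~\cite{Olesen} and Kishimoto~\cite{Ki-outer}.

\begin{theorem}
  \label{the:bimodule}
  For a Hilbert \(A\)\nb-bimodule~\(X\), each of the following
  conditions implies the next:
  \begin{enumerate}[wide,label=\textup{(\ref*{the:bimodule}.\arabic*)}]
  \item \label{en:X-top}%
    \(X\) is topologically non-trivial;
  \item \label{en:X-weak}%
    \(X\) is purely universally weakly outer;
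  \item \label{en:X-Kish}%
    \(X\) satisfies Kishimoto's condition;
  \item \label{en:X-outer}%
    \(X\) is purely outer.
  \end{enumerate}
  If~\(A\) has a separable or Type~I essential ideal, then
  \ref{en:X-Kish} implies~\ref{en:X-top}.  If it has a simple or
  Type~I essential ideal, then \ref{en:X-outer}
  implies~\ref{en:X-Kish}.
\end{theorem}

\begin{proof}
  Let \(I\neq0\) and~\(u\) be as in
  Lemma~\ref{lem:dictionary}.\ref{en:implement}.  Then \(pup\neq0\) for
  every minimal projection \(p\in I^{**}\).  So \(pXp\neq0\),
  and~\(\widehat X\) fixes~\(\widehat I\) pointwise.  This proves
  \ref{en:X-top}\(\Rightarrow\)\ref{en:X-weak}.  If also
  \(uI\subseteq X\), pick \(b\in I^+\) of norm~\(1\).  Then
  \(\kappa(ub,D_b)\ge\frac12\) by~\eqref{eq:Db}.  This proves
  \ref{en:X-Kish}\(\Rightarrow\)\ref{en:X-outer}.  The remaining claims
  are Propositions \ref{pro:weakly-inner}, \ref{pro:dense}
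  and~\ref{pro:inner} for the Fell bundle of \(A\rtimes_X\Z\).
\end{proof}

\section{The Connes spectrum and the main theorems}
\label{sec:main}

We begin with arbitrary groups.  The next theorem contains
\cite[Theorem~9.8]{KM}.

\begin{theorem}
  \label{the:general}
  For a Fell bundle~\(\B\) over a discrete group~\(G\), consider the
  conditions
  \begin{enumerate}[wide,label=\textup{(\ref*{the:general}.\arabic*)}]
  \item \label{en:G-free}%
    \(\B\) is topologically free;
  \item \label{en:G-top}%
    \(\B\) is pointwise topologically non-trivial;
  \item \label{en:G-weak}%
    \(\B\) is pointwise purely universally weakly outer;
  \item \label{en:G-aper}%
    \(\B\) is aperiodic;
  \item \label{en:G-Connes}%
    \(\Gamma(B_g)\neq\{1\}\) whenever \(g\neq e\);
  \item \label{en:G-outer}%
    \(\B\) is pointwise purely outer.
  \end{enumerate}
  Then \ref{en:G-free}\(\Rightarrow\)\ref{en:G-top}\(\Rightarrow
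  \)\ref{en:G-weak}\(\Rightarrow\)\ref{en:G-aper}\(\Leftrightarrow
  \)\ref{en:G-Connes}\(\Rightarrow\)\ref{en:G-outer}.  If~\(A\) has a
  separable or Type~I essential ideal, then
  \ref{en:G-free}--\ref{en:G-Connes} are equivalent, and for
  countable~\(G\) they hold exactly when~\(\widehat\B\) is free on a
  dense subset.  If~\(G\) is finite, or if~\(A\) has a simple or Type~I
  essential ideal, then \ref{en:G-aper}--\ref{en:G-outer} are
  equivalent.
\end{theorem}

\begin{proof}
  Freeness on a dense subset implies~\ref{en:G-free}, which
  implies~\ref{en:G-top}.  Theorem~\ref{the:bimodule} gives
  \ref{en:G-top}\(\Rightarrow\)\ref{en:G-weak}\(\Rightarrow
  \)\ref{en:G-aper}\(\Rightarrow\)\ref{en:G-outer}.  The stated
  converses follow from Proposition~\ref{pro:dense} and from
  Proposition~\ref{pro:inner}, applied to the cyclic subgroups
  of~\(G\).  Proposition~\ref{pro:wandering} for \(A\rtimes_{B_g}\Z\)
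  gives \ref{en:G-Connes}\(\Rightarrow\)\ref{en:G-aper}.

  Finally, assume~\ref{en:G-aper}.  Let \(g\neq e\) generate the
  subgroup~\(H\), and pick \(\chi\in\widehat H\) with
  \(\zeta\defeq\chi(g)\neq1\).  We show that \(\zeta\in\Gamma(B_g)\).
  The inclusions of \(A\) and~\(B_g\) induce a homomorphism
  \(\rho\colon A\rtimes_{B_g}\Z\to\Cst(\B|_H)\) with
  \(\rho\circ\beta_\zeta=\beta_\chi\circ\rho\).  Let \(J\neq0\) be an
  ideal in \(A\rtimes_{B_g}\Z\).  Since~\(\rho\) is injective on~\(A\),
  it does not kill~\(E(J)\), so it does not kill all the translates
  \(\beta_z(J)\) for \(z\in\T\).  Replacing~\(J\) by a translate, we may
  assume \(\rho(J)\neq0\).  Proposition~\ref{pro:supports} for the range
  of~\(\rho\) gives a non-zero \(a\in A^+\cap\rho(J)\).  Then
  \(0\neq a\beta_\chi(a)\in\rho(J\beta_\zeta(J))\).  So
  \(J\cap\beta_\zeta(J)\neq0\).
\end{proof}

It remains to pass from the subgroup generated by~\(g\) to the whole
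group.

\begin{lemma}
  \label{lem:index}
  Let~\(G\) be Abelian and let \(H\subseteq G\) be a subgroup of finite
  index~\(n\).  If \(\chi\in\Gamma(\B)\), then
  \(\chi^n|_H\in\Gamma(\B|_H)\).
\end{lemma}

\begin{proof}
  Let \(C\defeq\Cst(\B|_H)\subseteq B\), and suppose that
  \(J\cap\beta_\chi^n(J)=0\) for an ideal \(J\neq0\) in~\(C\).  For a
  coset \(s\in G/H\), let~\(V_s\) be the closed span of the fibres
  over~\(s\).  Then \(\theta_s(J')\defeq V_s\,\beta_\chi(J')\,V_s^*\)
  defines an order-preserving map on the ideals of~\(C\).
  Since~\(V_s\) is \(\beta\)\nb-invariant and \(V_s^n\subseteq C\), we
  have \(\theta_s^n(J)\subseteq\beta_\chi^n(J)\).  So
  \(J\cap\theta_s^n(J)=0\) for all~\(s\), and this persists when~\(J\)
  shrinks.  Applying Lemma~\ref{lem:last} once for each coset, we
  arrange that \(J\cap\theta_s(J)=0\) for all~\(s\).  If
  \(w\in JV_s\beta_\chi(J)\), then \(ww^*\in J\cap\theta_s(J)\), so
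  \(w=0\).  The~\(V_s\) span~\(B\).  Hence \(JB\beta_\chi(J)=0\).  So the
  non-zero ideal \(L\defeq BJB\) satisfies \(L\cap\beta_\chi(L)=0\), and
  \(\chi\notin\Gamma(\B)\).
\end{proof}

We can now prove \cite[Theorem~9.12]{KM}, with its conditions in
their original order.

\begin{theorem}
  \label{the:main}
  Let~\(\B\) be a Fell bundle over~\(G\), where~\(G\) is \(\Z\)
  or~\(\Z/m\) with square-free \(m>0\).  For any unit fibre~\(A\), the
  following six conditions are equivalent:
  \begin{enumerate}[wide,label=\textup{(\ref*{the:main}.\arabic*)}]
  \item \label{en:M-Connes}%
    \(\Gamma(\B)=\widehat G\);
  \item \label{en:M-detect}%
    \(A\) detects ideals in~\(\Cst(\B)\);
  \item \label{en:M-gauge}%
    every ideal \(J\neq0\) in~\(\Cst(\B)\) has a non-zero
    \(\beta\)\nb-invariant subideal;
  \item \label{en:M-support}%
    \(A\) supports~\(\Cst(\B)\);
  \item \label{en:M-aper}%
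    \(\B\) is aperiodic;
  \item \label{en:M-fibres}%
    \(\Gamma(B_g)\neq\{1\}\) whenever \(g\neq0\).
  \end{enumerate}
  When~\(A\) has a separable or Type~I essential ideal, we may add
  \begin{enumerate}[wide,label=\textup{(\ref*{the:main}.\arabic*)},resume]
  \item \(\B\) is pointwise topologically non-trivial;
  \item \(\B\) is topologically free;
  \item \(\widehat\B\) is free on a dense subset of~\(\widehat A\);
  \item \(\B\) is pointwise purely universally weakly outer.
  \end{enumerate}
  When~\(G\) is finite or~\(A\) has a simple or Type~I essential ideal,
  \ref{en:M-Connes}--\ref{en:M-fibres} are also equivalent to
  \begin{enumerate}[wide,label=\textup{(\ref*{the:main}.\arabic*)},resume]
  \item \label{en:M-outer}%
    \(\B\) is pointwise purely outer.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem~\ref{the:general} covers all claims about
  \ref{en:M-aper}--\ref{en:M-outer}.  Proposition~\ref{pro:supports}
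  gives \ref{en:M-aper}\(\Rightarrow\)\ref{en:M-support}.  The
  implications \ref{en:M-support}\(\Rightarrow
  \)\ref{en:M-detect}\(\Rightarrow\)\ref{en:M-gauge}\(\Rightarrow
  \)\ref{en:M-Connes} are immediate: \(a\precsim b\in J\) implies
  \(a\in J\); the ideal generated by \(J\cap A\) is invariant; and an
  invariant subideal of~\(J\) lies in \(J\cap\beta_\chi(J)\).

  Assume~\ref{en:M-Connes}.  Let \(g\neq0\) generate the
  subgroup~\(H\), and let~\(n\) be its index.  Then \(ng\neq0\).  This is
  clear for \(G=\Z\).  For \(G=\Z/m\), it holds because~\(m\) is
  square-free, so that~\(n\) is coprime to the order~\(m/n\) of~\(g\).
  Choose \(\chi\in\widehat G\) with \(\chi(ng)\neq1\).  By
  Lemma~\ref{lem:index}, \(\Gamma(\B|_H)\) contains the non-trivial
  character~\(\chi^n|_H\).  So~\(B_g\) satisfies Kishimoto's condition by
  Proposition~\ref{pro:wandering}.  This proves~\ref{en:M-aper}.
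\end{proof}

The simplicity criterion in \cite[Theorem~9.15]{KM} follows as well.
Minimality of~\(\B\) means that~\(A\) has no non-trivial
\(\B\)\nb-invariant ideals or, equivalently, that \(\Cst(\B)\) has no
non-trivial \(\beta\)\nb-invariant ideals.

\begin{corollary}
  For~\(G\) as in Theorem~\textup{\ref{the:main}}, simplicity
  of~\(\Cst(\B)\) is equivalent to minimality together with pointwise
  outerness of~\(\B\).
\end{corollary}

\begin{proof}
  If \(\Cst(\B)\) is simple, then~\(\B\) is minimal and aperiodic, hence
  pointwise outer.  Suppose that~\(\B\) is minimal and \(\Cst(\B)\) is
  not simple.  By Lemma~\ref{lem:orbit}, the stabiliser of a primitive
  ideal~\(P\) is a proper closed subgroup of~\(\widehat G\).  So it
  annihilates some \(g\neq0\).  Then
  \(f(\beta_\chi(P))\defeq\overline{\chi(g)}\) is a continuous function on
  \(\Prim\Cst(\B)\), and \(B_g\cong A\) by Lemma~\ref{lem:eigenfunction}.
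\end{proof}

\end{document}
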